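\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{claimcounter}
\newenvironment{claim}{\par\medskip\noindent\stepcounter{claimcounter}\textbf{Claim \theclaimcounter.}}{\par\medskip}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim:}}{\hfill $\blacksquare$\par\medskip}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\OrdL{\leq_\mathcal{L}}
\newcommand\OrdR{\leq_\mathcal{R}}
\newcommand\OrdJ{\leq_\mathcal{J}}

\begin{document}
\title{Sharp NP-Completeness in the Gossip Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gossip monoid of rank $n$ consists of the boolean matrices which record who knows what after a sequence of telephone calls among $n$ people. Fenner, Johnson and Kambites proved that its membership problem is NP-complete. We show that the problem is essentially as hard as its $n^2$ input bits allow: 3-SAT with $m$ clauses reduces to it with $n=m^{1/2+o(1)}$. The exponent $1/2$ is optimal unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Together with a converse reduction, this shows unconditionally that, for $0<\delta\leq1$, membership can be decided in time $2^{n^{2\delta+o(1)}}$ if and only if 3-SAT can be decided in time $2^{m^{\delta+o(1)}}$. The same results hold for the gossip transformation problem and for Green's three pre-orders.
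\end{abstract}

\maketitle

\section{Introduction}

Suppose that each of $n$ nodes holds a secret, and that nodes communicate in pairs, each passing on everything it has learnt so far. The states of knowledge which can result form the \textit{gossip monoid} $G_n$, a monoid of $n\times n$ boolean matrices. It is also the monoid of binary relations generated by the equivalence relations on $n$ points \cite{FJK}. In the language of temporal networks, its elements are the reachability graphs of proper undirected temporal graphs \cite{CCS}.

Brouwer, Draisma and Frenk \cite{BDF} showed that every element of $G_n$ is produced by at most $\binom n2$ calls. Fenner, Johnson and Kambites \cite{FJK} proved that it is NP-complete to decide whether a matrix lies in $G_n$, and did the same for a transformation problem and for Green's $\mathcal J$-order. Erlebach, Michail and Morawietz \cite{EMM} later proved NP-completeness for a range of realisation problems for temporal graphs, this membership problem among them. They also gave an algorithm whose running time is singly exponential in the number of $1$s in the matrix, and so is $2^{O(n^2)}$.

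These results do not tell us how large a search problem can be expressed in rank $n$. The proof in \cite{FJK}, preceded by the standard reductions, turns an instance of 3-SAT with $m$ clauses into a membership question of rank $O(m^2)$. Any reduction which spends a node on each clause needs rank at least $m$, and we know of no earlier reduction with rank $o(m)$. Such reductions leave open whether membership can be decided in time close to $2^n$, as many NP-complete problems on $n$-vertex graphs can.

Our main result (Theorem~\ref{mainthm}) is a deterministic polynomial time reduction from 3-SAT with $m$ clauses to the membership problem in rank
$$n\ \leq\ \sqrt m\cdot 2^{O((\log m)^{2/3})}\ =\ m^{1/2+o(1)}.$$
We obtain the same bound for the other problems of \cite{FJK}, and for the $\mathcal R$- and $\mathcal L$-orders. The exponent $1/2$ cannot be lowered unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$; we make no claim of optimality for the subpolynomial factor. A reduction of square-root size was previously known for list edge colouring \cite{KowSoc}, for example.

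In the other direction, we reduce each of these problems to 3-SAT with $n^{2+o(1)}$ clauses. It follows that the exponent $2$ in the running time $2^{O(n^2)}$ can be lowered if and only if 3-SAT can be solved in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$. The Exponential Time Hypothesis \cite{IPZ} would rule this out. Refutations of that hypothesis have recently been announced (see \cite[Section 2.5]{Gaspers}), and none of our results assumes it.

The paper has six further sections. Section~\ref{sec_gossip} introduces the \emph{width} of a matrix, which is the number of nodes needed to produce it as part of a state of knowledge. Section~\ref{sec_problems} lists the decision problems, reduces them to 3-SAT and outlines the hardness proof. Section~\ref{sec_reuse} shows how a small network can perform almost quadratically many separate tasks, and Section~\ref{sec_width} uses this to encode satisfiability in the width. Sections~\ref{sec_order} and~\ref{sec_member} deduce the results on the order and membership problems.

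\section{The Gossip Monoid and the Width of a Matrix}\label{sec_gossip}

In this section we fix notation and collect some tools for bounding the size of a network.

Let $V$ be a finite set of \emph{nodes}. We multiply $V\times V$ matrices over the boolean semiring $\{0,1\}$, and read a $1$ in position $(u,v)$ as saying that $v$ knows the secret of $u$. For $S\subseteq V$, the \emph{conference call} $C[S]$ has $1$s on the diagonal and on $S\times S$, and $0$s elsewhere. A \emph{call} is a matrix $C[u,v]=C[\{u,v\}]$ with $u\neq v$. The calls generate the monoid $G_V$, written $G_n$ when $V=\{1,\dots,n\}$. Each $C[S]$ is a product of calls within $S$. Right multiplication by a call replaces two columns by their maximum, and left multiplication does the same to two rows.

For $X,Y\in G_V$ we write $X\OrdR Y$, $X\OrdL Y$ and $X\OrdJ Y$ if $X$ lies in $YG_V$, $G_VY$ and $G_VYG_V$ respectively. Transposition preserves $G_V$ and interchanges $\OrdR$ with $\OrdL$.

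A \emph{schedule} on $V$ is a finite sequence of calls, of length $\lambda$ say. A \emph{route} is a sequence of nodes $v_0,\dots,v_\lambda$ such that for each $\theta\geq1$ either $v_{\theta-1}=v_\theta$ or the $\theta$th call is $C[v_{\theta-1},v_\theta]$. We say the route is at $v_\theta$ at \emph{time} $\theta$. The product of the schedule has a $1$ in position $(u,v)$ exactly when there is a route from $u$ to $v$. Two routes \emph{meet} if they are at the same node at the same time. In that case we may follow either one up to that time and the other afterwards.

Let $M$ be a boolean matrix with row set $R$ and column set $T$, which we regard as disjoint. A \emph{realisation} of $M$ is a schedule on a set $V\supseteq R\cup T$ whose product has $M$ as its $R\times T$ submatrix. The \emph{width} $w(M)$ is the least possible value of $|V|$. Any larger value can be achieved by adding idle nodes. A matrix consisting entirely of $1$s has width $|R|+|T|$.

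Width is linked to membership by padding with two conference calls, as in the proof of \cite[Lemma 5.1]{FJK}. If $V$ strictly contains $R\cup T$, let $M^V$ be the $V\times V$ matrix which agrees with $M$ on $R\times T$ and has $1$s everywhere else.

\begin{lemma}\label{pad}
We have $M^V\in G_V$ if and only if $w(M)\leq |V|$.
\end{lemma}

\begin{proof}
A factorisation of $M^V$ into calls is a realisation of $M$. Conversely, let $W$ be the product of a realisation on $V$, and consider $C[V\setminus R]\,W\,C[V\setminus T]$. It agrees with $W$ on $R\times T$. Its $(u,v)$ entry is $1$ if $u,v\notin R$ or if $u,v\notin T$. In the remaining case $u\in T$ and $v\in R$, and the secret of $u$ reaches $v$ through any node outside $R\cup T$. So the product is $M^V$.
\end{proof}

We shall combine realisations in two ways. The \emph{join} of a family of matrices, with rows in $R$ and columns in $T$, is their entrywise maximum after each is extended by $0$s to $R\times T$.

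\begin{lemma}\label{join}
If the $R\times T$ matrix $M$ is the join of $M_1,\dots,M_s$, then
$$w(M)\leq |R|+|T|+w(M_1)+\dots+w(M_s).$$
\end{lemma}

\begin{proof}
Take realisations of the $M_i$ on disjoint sets of nodes, and add a new node for each element of $R\cup T$. For each $r\in R$, hold a conference call between the new node $r$ and its copies in the realisations. Run all the realisations. Then hold the corresponding conference call for each element of $T$. The conference calls involve disjoint sets, so the result realises $M$.
\end{proof}

In particular, every matrix has finite width. The second construction uses the same nodes repeatedly, in the manner of the dense temporal graphs of Axiotis and Fotakis \cite{AxiFot}.

\begin{lemma}\label{series}
Let $M_1,\dots,M_s$ be $R\times T$ matrices of width at most $w$. Then some block upper triangular matrix with diagonal blocks $M_1,\dots,M_s$ has width at most $w+s(|R|+|T|)$.
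\end{lemma}

\begin{proof}
Realise all the $M_i$ on a single set of $w$ nodes containing $R\cup T$, and add nodes $(i,v)$ for $1\leq i\leq s$ and $v\in R\cup T$. For $i=1,\dots,s$ in turn, let $(i,r)$ call $r$ for every $r\in R$, run the realisation of $M_i$, and let $c$ call $(i,c)$ for every $c\in T$. Each new node takes part in just one call. Hence there is no route from $(i,r)$ to $(j,c)$ if $i>j$, and there is one from $(i,r)$ to $(i,c)$ exactly when $M_i$ has a $1$ in position $(r,c)$.
\end{proof}

Our lower bounds on width come from matrices with no $2\times2$ submatrix of $1$s, whose use for lower bounds goes back to Nechiporuk \cite{Nech}. Given a positive integer $t$, put
$$K=\{0,\dots,t-1\}\times\mathbb Z/t^2\mathbb Z,\qquad H=\{((a,b),(a',b'))\in K\times K : b+b'=aa'\},$$
and $k=|K|=t^3$. Then $|H|=tk$, and
\begin{equation}\label{nosquare}
P\times P'\subseteq H\quad\Longrightarrow\quad |P|\leq1\ \text{ or }\ |P'|\leq 1.
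\end{equation}
Indeed, if $(a_1,b_1),(a_2,b_2)\in P$ and $(a_1',b_1'),(a_2',b_2')\in P'$, then $(a_1-a_2)(a_1'-a_2')$ is divisible by $t^2$ and therefore zero. If $a_1=a_2$ then $b_1=b_2$, and if $a_1'=a_2'$ then $b_1'=b_2'$.

A matrix with rows $R\times K$ and columns $T\times K$ has a \emph{block} for each $(r,c)\in R\times T$. We identify a block with the subset of $K\times K$ on which it takes the value $1$.

\begin{lemma}\label{bottleneck}
Let $M$ have rows $R\times K$ and columns $T\times K$.
\begin{itemize}
\item[(i)] If every block equals $H$, then $w(M)\leq |H|+k(|R|+|T|)$.
\item[(ii)] Suppose every block is contained in $H$, and fix a realisation of $M$ on $V$. To each route from a row $(r,i)$ to a column $(c,j)$ we can assign a node of $V$, in such a way that any two routes assigned the same node meet and have the same pair $(i,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the elements of $H$ as additional nodes. First, for each $i$, hold a conference call among all rows $(r,i)$ and all nodes $(i,j)\in H$. Then, for each $j$, hold one among all nodes $(i,j)\in H$ and all columns $(c,j)$.

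(ii) Let $P(v,\theta)$ be the set of $i$ such that $v$ knows the secret of some row $(r,i)$ at time $\theta$. Let $P'(v,\theta)$ be the set of $j$ such that some route which is at $v$ at time $\theta$ ends at a column $(c,j)$. By hypothesis $P(v,\theta)\times P'(v,\theta)\subseteq H$. The set $P(v,\theta)$ increases with $\theta$ and starts with at most one element. Let $\theta_v$ be the last time at which it has at most one element.

Given a route $v_0,\dots,v_\lambda$ from $(r,i)$ to $(c,j)$, let $\theta$ be the last time with $P(v_\theta,\theta)=\{i\}$, and assign the node $v=v_\theta$ to the route. It suffices to show that $\theta=\theta_v$ and $P'(v,\theta)=\{j\}$, for then $v$ determines $\theta$, $i$ and $j$.

This is clear if $\theta=\lambda$. Otherwise $P(v_{\theta+1},\theta+1)$ has at least two elements. So $v$ takes part in the next call, with $v'$ say, and this set equals both $P(v,\theta+1)$ and $P(v',\theta+1)$. Thus $\theta=\theta_v$. Moreover $P'(v,\theta)=P'(v,\theta+1)\cup P'(v',\theta+1)$, so that $P(v,\theta+1)\times P'(v,\theta)\subseteq H$. Now \eqref{nosquare} gives $P'(v,\theta)=\{j\}$.
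\end{proof}

\section{Algorithmic Problems and Satisfiability}\label{sec_problems}

By the \emph{gossip problems} we mean the following. In each case the input consists of $n\times n$ boolean matrices, and we call $n$ the \emph{rank} of the instance.
\begin{itemize}
\item The \emph{membership problem} (GMP): given $X$, is $X\in G_n$?
\item The \emph{order problems} (GRP, GLP and GJP): given $X,Y\in G_n$, is $X\OrdR Y$, $X\OrdL Y$ or $X\OrdJ Y$, respectively?
\item The \emph{transformation problem} (GTP): given $X$ and $Y$, is $Y\in XG_n$?
\item Its restriction (MGTP) to non-zero $X$ whose distinct columns are pairwise incomparable.
\end{itemize}
All but GRP and GLP are taken from \cite{FJK}. In an instance of 3-SAT we allow each clause between one and three literals.

Each gossip problem has witnesses consisting of $O(n^2)$ calls, but checking such a witness entry by entry takes cubic time. To get the right size of formula we store the columns with shared subvectors, as is done for binary decision diagrams \cite{Bryant}.

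\begin{proposition}\label{converse}
Each gossip problem has a polynomial time reduction to 3-SAT which takes instances of rank $n$ to formulas with $n^2(\log n)^{O(1)}$ clauses.
\end{proposition}

\begin{proof}
By theorems of Gurevich and Shelah \cite{GurShe} and Schnorr \cite{Schnorr}, a language accepted by a non-deterministic random access machine in time $L(\log L)^{O(1)}$ on inputs of length $L$ reduces in polynomial time to 3-SAT with $L(\log L)^{O(1)}$ clauses. Each gossip problem asks whether one matrix can be turned into another by multiplying by calls on the left, on the right, or first on the left and then on the right. Calls which change nothing may be omitted, so we need guess at most $n^2$ of them. By transposition, it remains to show that $n^2$ right multiplications by calls can be performed in time $n^2(\log n)^{O(1)}$.

Pad the columns with $0$s until their length is a power of two. We give integer names to vectors as they arise. A vector of length one is its own name. A longer vector is stored as the pair of names of its two halves, and a balanced search tree of these pairs for each length ensures that equal vectors receive equal names. Naming the initial columns takes $O(n^2)$ tree operations.

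To find the maximum of two named vectors, return at once if the names agree or the length is one. Otherwise treat the two halves recursively, and find or create the name of the result. If the vectors differ in $s$ places, this takes $O(1+s\log n)$ tree operations, and the corresponding call changes exactly $s$ entries of the matrix from $0$ to $1$. The total is therefore $O(n^2\log n)$ tree operations, after which we unpack the columns.
\end{proof}

For the reductions in the other direction we start from Dinur's quasi-linear PCP theorem \cite[Theorem 8.1]{Dinur}, in its standard form with bounded occurrences (see for example \cite[Theorem 6]{Man}).

\begin{theorem}[Dinur]\label{pcp}
There are constants $\gamma>0$ and $\Delta\in\mathbb N$, and a deterministic polynomial time algorithm which turns a 3-SAT instance $\varphi$ with $m$ clauses into a 3-SAT instance $\psi$ with at most $m(\log m)^{O(1)}$ clauses, such that each variable occurs at most $\Delta$ times in $\psi$ and the following holds. If $\varphi$ is satisfiable then so is $\psi$, and otherwise every assignment violates at least a fraction $\gamma$ of the clauses of $\psi$.
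\end{theorem}

Our strategy is to express $\psi$ as a problem of covering a matrix by small rectangles, and to replace each entry to be covered by a copy of $H$. A rectangle then costs about $|H|$ nodes. The same nodes will be used for about $\sqrt m$ rectangles in succession, and the secrets they retain will only affect entries which are $1$ anyway. Further nodes are needed to carry secrets to and from them, but their number is proportional to $k=|H|/t$. For large $t$ they are too few to make up for a positive fraction of violated clauses. The proof of correctness therefore only has to count nodes, and need not determine which calls a factorisation uses.

\section{Reusing Nodes}\label{sec_reuse}

In this section we show how to arrange almost quadratically many prescribed blocks in a matrix of small width. Fix an integer $d\geq5$ and put
$$Q=\{0,\dots,2^d-1\}^d,\qquad q=|Q|=2^{d^2},\qquad x=2^{5d}q,$$
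so that $q\leq x\leq q^2$ and $x^d=q^{d+5}$. Let $\Lambda=Q\times Q$. We call $(\mu,\tau)\in\Lambda$ a \emph{letter}, with \emph{machine} $\mu$ and \emph{round} $\tau$.

The next lemma uses convexity in the way Behrend \cite{Behrend} did. It is a relative of the decompositions of dense graphs into induced matchings due to Ruzsa and Szemer\'edi \cite{RuzSze} and Alon, Moitra and Sudakov \cite{AMS}. The idea of using such decompositions to share communication channels is due to Birk, Linial and Meshulam \cite{BLM}.

\begin{lemma}\label{grid}
There are sets $\cX,\cY$ of size at most $x$, maps $\alpha:\Lambda\to\cX$ and $\beta:\Lambda\to\cY$, and a set $\Pi\subseteq\cX\times\cY$, all computable in time polynomial in $q$, with the following properties.
\begin{itemize}
\item[(i)] If the letters $p,p'$ have the same round, then $(\alpha(p),\beta(p'))\notin\Pi$. If in addition this pair equals $(\alpha(p''),\beta(p''))$ for a letter $p''$, then $p=p'=p''$.
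\item[(ii)] The letters with any given machine can be listed as $p_1,\dots,p_q$ so that $(\alpha(p_i),\beta(p_j))\in\Pi$ whenever $i<j$. Both $\alpha$ and $\beta$ are injective on this list.
\end{itemize}
\end{lemma}

\begin{proof}
Using the Euclidean norm and inner product, define
\begin{align*}
\alpha(\mu,\tau)&=\bigl(\mu+\tau,\ |\mu|^2-|\tau|^2-2\langle\mu,\tau\rangle\bigr),\\
\beta(\mu,\tau)&=\bigl(\mu-\tau,\ |\mu|^2-|\tau|^2+2\langle\mu,\tau\rangle\bigr),
\end{align*}
and let $\cX$ and $\cY$ be the images. In each case the first component takes at most $2^dq$ values and the second at most $4d\cdot4^d\leq2^{4d}$, so $|\cX|,|\cY|\leq x$. Put $\sigma((a,u),(b,v))=2\langle a,b\rangle-u-v$, and let $\Pi$ be the set on which $\sigma$ is positive. Expanding gives
\begin{equation}\label{sigma}
\sigma\bigl(\alpha(\mu,\tau),\beta(\mu',\tau')\bigr)=|\tau-\tau'|^2-|\mu-\mu'|^2+2\langle\mu+\mu',\tau-\tau'\rangle.
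\end{equation}

If $\tau=\tau'$ this equals $-|\mu-\mu'|^2$, which proves the first part of (i). In the second part $\sigma$ vanishes on the pair, so $p=p'$. Since $\mu+\tau$ and $\mu-\tau$ together determine $(\mu,\tau)$, we also get $p=p''$.

For (ii), list the letters $(\mu,\tau)$ in non-increasing order of $\langle\mu,\tau\rangle$. If $\tau$ comes before $\tau'$ then \eqref{sigma} equals $|\tau-\tau'|^2+4\langle\mu,\tau-\tau'\rangle>0$. Injectivity is clear from the first components.
\end{proof}

We apply $\alpha$ and $\beta$ to words letter by letter. By (i), the pair $(\alpha(z),\beta(z))$ determines the word $z$.

\begin{lemma}\label{delivery}
Let $h\geq0$ and $|R|+|T|\leq s$. For each $z\in\Lambda^h$ let $M_z$ be an $R\times T$ matrix of width at most $w$. Let $M$ be the matrix with rows $\cX^h\times R$ and columns $\cY^h\times T$ which has $M_z$ as its $(\alpha(z),\beta(z))$ block for each $z$, and is zero elsewhere. Then there is a matrix $M'$ with
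$$w(M')\leq q^hw+2hqx^hs$$
which differs from $M$ only in blocks $(a,b)$ such that $(a_g,b_g)\in\Pi$ for some coordinate $g$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. For each letter $p$, apply the inductive hypothesis to the matrices $M_{pz}$ with $z\in\Lambda^{h-1}$. This gives a matrix $M'_p$ of width at most $w'=q^{h-1}w+2(h-1)qx^{h-1}s$.

For each machine, list its letters $p_1,\dots,p_q$ as in Lemma~\ref{grid}(ii) and apply Lemma~\ref{series} to $M'_{p_1},\dots,M'_{p_q}$. The result has width at most $w'+qx^{h-1}s$. Give the rows of its $i$th diagonal block the first coordinate $\alpha(p_i)$, and the columns of that block the first coordinate $\beta(p_i)$. The entries above the diagonal blocks then have their pair of first coordinates in $\Pi$.

Let $M'$ be the join of these $q$ matrices, and consider a pair of first coordinates outside $\Pi$. If it is $(\alpha(p),\beta(p))$, then the corresponding part of $M'$ is exactly $M'_p$. If it is not of this form, then both $M$ and $M'$ vanish there. So $M'$ differs from $M$ only where permitted. Finally, Lemma~\ref{join} and $q\leq x$ give
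$$w(M')\leq x^hs+qw'+q^2x^{h-1}s\leq q^hw+2hqx^hs.\qedhere$$
\end{proof}

\section{Hardness of Computing the Width}\label{sec_width}

This section contains the reduction on which all our hardness results rest.

\begin{theorem}\label{widththm}
Given a 3-SAT instance $\varphi$ with $m\geq2$ clauses, one can compute in polynomial time an integer $N\leq\sqrt m\cdot2^{O((\log m)^{2/3})}$ and an $R\times T$ boolean matrix $A$ such that:
\begin{itemize}
\item $|R|+|T|<N$, and every row and every column of $A$ contains a $0$;
\item if $\varphi$ is satisfiable then $w(A)\leq N$;
\item if $\varphi$ is unsatisfiable then $N<w(A)\leq2N$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\psi$ be given by Theorem~\ref{pcp}, with unused variables discarded, and let $m'$ be its number of clauses. Taking disjoint copies of $\psi$ if necessary, we may assume that $m'$ exceeds any given constant. Let $d$ be the least integer with $2^{2d^3}\geq3m'$, and adopt the notation of Section~\ref{sec_reuse}. Since $(d-1)^3\geq d^3-3d^2$, we have
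\begin{equation}\label{size}
q^{2d-6}<3m'\leq q^{2d}=|\Lambda|^d,\qquad q=2^{O((\log m)^{2/3})}.
\end{equation}
Implied constants below depend only on the constants in Theorem~\ref{pcp}, and $d$ is large in terms of them.

We begin by giving addresses to the parts of $\psi$. As in the de Bruijn graph routing of Polishchuk and Spielman \cite{PolSpi}, we pass from a variable to a clause by shifting one letter at a time. For $0\leq\ell\leq d$ let $I_\ell=\{\ell+1,\dots,\ell+d\}$, and put $I_{-1}=\emptyset$. Give the variables distinct words in $\Lambda^{I_0}$, which is possible by \eqref{size}. Each clause will receive a word in $\Lambda^{I_d}$. An occurrence $o$ of a variable in a clause then has a word $\omega(o)\in\Lambda^{2d}$, obtained by concatenating the two.

A \emph{slot} is a pair $(\ell,z)$ with $0\leq\ell\leq d$ and $z\in\Lambda^{I_\ell}$. Its \emph{load} is the number of occurrences $o$ for which $\omega(o)$ restricts to $z$ on $I_\ell$.

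\begin{claim}
The words of the clauses can be chosen in polynomial time so that every slot has load $O(d)$.
\end{claim}

\begin{claimproof}
Treat the clauses in turn. Call a slot \emph{full} if the earlier clauses give it load at least $L=4(d+1)\Delta$. Fix $\ell$ and an occurrence $o$ in the present clause. The letters of $\omega(o)$ in positions $\ell+1,\dots,d$ are already determined, and at most $\Delta|\Lambda|^\ell$ occurrences have these letters in these positions. So at most a fraction $\Delta/L$ of the $|\Lambda|^\ell$ slots $(\ell,z)$ available to $o$ are full.

A uniformly random word for the clause therefore adds to some full slot with probability at most $3(d+1)\Delta/L<1$. We find a word which does not by trying all $q^{2d}$ of them. No load ever exceeds $L+2$.
\end{claimproof}

We next define a set of \emph{items}. Each item $e$ has an interval $I(e)\subseteq\{1,\dots,2d\}$ and a word $\omega(e)\in\Lambda^{I(e)}$. The first items are \emph{demands} and \emph{suppliers}, and every supplier has two \emph{options}, which are disjoint sets of demands.
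\begin{itemize}
\item For each occurrence $o$ and $0\leq\ell\leq d$ there is a demand $D(o,\ell)$, with interval $I_{\ell-1}\cup I_\ell$ and word restricted from $\omega(o)$.
\item For each clause there is a demand with interval $I_d$ and the word of the clause. We denote it by $D(o,d+1)$ for every occurrence $o$ in that clause.
\item Each variable is a supplier, with interval $I_0$ and its own word. One option consists of the demands $D(o,0)$ for its positive occurrences $o$, and the other of those for its negative occurrences.
\item For each occurrence $o$ and $0\leq\ell\leq d$ there is a supplier called a \emph{relay}, with interval $I_\ell$ and word restricted from $\omega(o)$. Its options are $\{D(o,\ell)\}$ and $\{D(o,\ell+1)\}$.
\end{itemize}

\begin{claim}
If $\varphi$ is satisfiable, we can select one option of each supplier so as to cover all demands. Otherwise every such selection misses at least $\gamma m'$ demands.
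\end{claim}

\begin{claimproof}
Identify truth assignments with selections for the variables, a true variable selecting its positive occurrences. Given an assignment satisfying $\psi$, let the relays of each true literal select $D(o,\ell+1)$ and those of each false literal select $D(o,\ell)$. This covers all demands.

Conversely, take any selection, and a clause with $s$ literals which the corresponding assignment violates. No variable covers any of the $s(d+1)+1$ demands of this clause, and its $s(d+1)$ relays cover only one each. So one is missed. Different clauses have disjoint sets of demands, and the claim follows.
\end{claimproof}

Say that an item $e$ \emph{lies in} the slot $(\ell,z)$ if $I(e)\supseteq I_\ell$ and $\omega(e)$ restricts to $z$. Every demand or supplier in a slot comes from an occurrence counted by its load, and each such occurrence accounts for at most four of them. So each slot contains $O(d)$ of these items.

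A \emph{team} is a set consisting of a supplier together with the members of one of its options. For each team and each ordered pair $(e,e')$ of distinct members of it, add an item called a \emph{filler}, with the interval and word of the team's supplier. (Fillers play the part of the auxiliary edges in Orlin's reduction to covering by complete bipartite graphs \cite{Orlin}.) Then add \emph{dummy} items to each slot $(\ell,z)$, with interval $I_\ell$ and word $z$, until all slots contain the same number $Z_0=O(d)$ of suppliers, fillers and dummies in total. We call items of these three kinds \emph{anchors}. Each anchor lies in exactly one slot.

Every anchor has one or two \emph{rectangles}. A supplier has $P\times P$ for each of its two teams $P$. The filler $f$ for $(e,e')$ has $\{f,e\}\times\{f,e'\}$, and a dummy $f$ has $\{f\}\times\{f\}$. Let $F$ be the union of all the rectangles. This is a reflexive relation on the items, with the following properties.
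\begin{itemize}
\item[(a)] All items appearing in the rectangles of an anchor lie in that anchor's slot, and the words of any two of them agree wherever both are defined.
\item[(b)] If $e\neq e'$ and both $(e,e')$ and $(e',e)$ belong to $F$, then some team contains $e$ and $e'$.
\item[(c)] If $D$ and $D'$ belong to different options of a supplier, then $(D,D')\notin F$.
\end{itemize}
Property (a) is immediate from the definitions. For (b), a dummy appears in no off-diagonal pair of $F$, and the filler $f$ for $(e_1,e_2)$ appears only in the off-diagonal pairs $(e_1,f)$ and $(f,e_2)$, where $e_1\neq e_2$. Every other off-diagonal pair of $F$ lies within a team. For (c), note also that two distinct demands share a team only when they belong to the same option of a variable.

Each item lies in at most two slots, and each slot contains $O(d)$ items. We can therefore colour the items greedily with $\kappa=O(d)$ colours so that distinct items in a common slot have different colours.

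We can now define the matrix. Let $R_*$ be the set of triples $(I,u,a)$ in which $I$ is one of the $2d+1$ intervals used above, $u$ is a colour and $a\in\cX^I$. Define $T_*$ in the same way from $\cY$. An item $e$ of colour $u$ determines
$$\rho(e)=\bigl(I(e),u,\alpha(\omega(e))\bigr)\in R_*,\qquad \chi(e)=\bigl(I(e),u,\beta(\omega(e))\bigr)\in T_*.$$
Call a pair $((I,u,a),(I',u',b))\in R_*\times T_*$ \emph{free} if $(a_g,b_g)\in\Pi$ for some $g\in I\cap I'$. Take $K$ and $H$ as in Section~\ref{sec_gossip}, with $t=q^{18}$. Form the matrix with rows $R_*\times K$ and columns $T_*\times K$ whose $(r,c)$ block is
$$\begin{cases}
K\times K&\text{if $(r,c)$ is free,}\\
H&\text{if $(r,c)=(\rho(e),\chi(e'))$ for some $(e,e')\in F$,}\\
\emptyset&\text{otherwise.}
\end{cases}$$
The first two cases do not overlap, by (a) and Lemma~\ref{grid}(i). Let $A$ be this matrix with a zero row and a zero column appended, and put
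$$Z=(d+1)Z_0q^d,\qquad N=Z|H|+q^{d+10}k.$$

The total number of rows and columns of $A$ is at most
\begin{equation}\label{rows}
2(2d+1)\kappa x^{d+1}k+2=O(d^2)\,q^{d+7}k,
\end{equation}
which is less than $N$. Since $k=q^{54}$ and $|H|=q^{72}$, we have $N\leq 2q^{d+73}$. By \eqref{size} this is at most $4q^{76}\sqrt{m'}$, so $N$ satisfies the required bound. The whole construction takes polynomial time, and it remains to estimate $w(A)$.

\begin{claim}
We have $w(A)\leq2N$. If $\varphi$ is satisfiable then $w(A)\leq N$.
\end{claim}

\begin{claimproof}
Suppose we have chosen at most $y$ rectangles of each anchor, with union $F$. This is always possible with $y=2$. If $\varphi$ is satisfiable it is possible with $y=1$: the fillers cover all off-diagonal pairs, each anchor covers its own diagonal pair, and Claim 2 lets us cover the diagonal pairs of the demands. We show that $w(A)\leq yN$.

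Fix $\ell$. The rows of $A$ whose interval contains $I_\ell$ can be identified with $\cX^{I_\ell}\times R_0$. Here an element of $R_0$ records one of at most three intervals, a colour, at most one further element of $\cX$, and an element of $K$. Identify the corresponding columns with $\cY^{I_\ell}\times T_0$. Then $s=|R_0|+|T_0|\leq6\kappa xk=O(d)\,q^2k$.

For each chosen rectangle $P\times P'$ of an anchor in the slot $(\ell,z)$, take the matrix with a block $H$ at every pair in $\rho(P)\times\chi(P')$. By (a), its rows lie in $\{\alpha(z)\}\times R_0$ and its columns in $\{\beta(z)\}\times T_0$. The join of these matrices is thus an $R_0\times T_0$ matrix $M_z$, and Lemmas~\ref{join} and~\ref{bottleneck}(i) give $w(M_z)\leq s+yZ_0(|H|+s)$. Lemma~\ref{delivery}, with $h=d$, now provides a matrix $A_\ell$ with
$$w(A_\ell)\leq q^d\bigl(s+yZ_0(|H|+s)\bigr)+2dqx^ds=yZ_0q^d|H|+O(d^2)\,q^{d+8}k.$$
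Since the chosen rectangles have union $F$, the join of $A_0,\dots,A_d$ agrees with $A$ outside the free blocks.

The union of the free blocks is the join of at most $2dx$ matrices consisting entirely of $1$s. Indeed, for each coordinate $g$ and each $a\in\cX$, take the rows having $a$ in coordinate $g$, and the columns having there some $b$ with $(a,b)\in\Pi$. Each of these matrices has width at most \eqref{rows}. One more application of Lemma~\ref{join} gives
$$w(A)\leq yZ|H|+O(d^3)\,q^{d+9}k\leq yN,$$
since $q=2^{d^2}$ and $d$ is large.
\end{claimproof}

Many items share a value of $\rho$ or $\chi$, so for the lower bound we need to know when $F$ can be read off from $A$. Call two items \emph{simultaneous} if, in each coordinate where both their words are defined, the two letters have the same round.

\begin{claim}
If $e$ and $e'$ are simultaneous, then the $(\rho(e),\chi(e'))$ block of $A$ is $H$ if $(e,e')\in F$, and is empty otherwise.
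\end{claim}

\begin{claimproof}
The pair is not free, by Lemma~\ref{grid}(i). Suppose that it equals $(\rho(f),\chi(f'))$ with $(f,f')\in F$. By (a), $f$ and $f'$ lie in a common slot $(\ell,z)$. Then $I(e)=I(f)$ and $I(e')=I(f')$ contain $I_\ell$, and for $g\in I_\ell$ we have
$$\bigl(\alpha(\omega(e)_g),\beta(\omega(e')_g)\bigr)=\bigl(\alpha(z_g),\beta(z_g)\bigr).$$
Lemma~\ref{grid}(i) gives $\omega(e)_g=\omega(e')_g=z_g$, so $e$ and $e'$ also lie in $(\ell,z)$. They have the same colours as $f$ and $f'$ respectively, whence $e=f$ and $e'=f'$.
\end{claimproof}

\begin{claim}
If $\varphi$ is unsatisfiable then $w(A)>N$.
\end{claim}

\begin{claimproof}
Fix a realisation of $A$ on a set $V$. Since $F$ is reflexive, for each item $e$ and each $\eta=(i,j)\in H$ we can fix a route $\pi(e,\eta)$ from $(\rho(e),i)$ to $(\chi(e),j)$. Say that a supplier $e$ \emph{serves} a demand $D$ at $\eta$ if $D$ belongs to an option of $e$ and the routes $\pi(e,\eta)$ and $\pi(D,\eta)$ meet.

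Suppose that $e$ serves demands $D$ and $D'$ from different options at $\eta$, named so that the meeting with $\pi(D,\eta)$ is no later than that with $\pi(D',\eta)$. Following $\pi(D,\eta)$, then $\pi(e,\eta)$, then $\pi(D',\eta)$ shows that the $(\rho(D),\chi(D'))$ block is non-empty. But $D$ and $D'$ are simultaneous by (a), so this contradicts (c) and Claim 4. Thus at each $\eta$ every supplier serves demands from at most one option. Let $W$ be the set of pairs $(D,\eta)$ such that no supplier serves the demand $D$ at $\eta$. By Claim 2, $|W|\geq\gamma m'|H|$.

Given $\tau\in Q^{2d}$, call an item $e$ \emph{current} if $\omega(e)_g$ has round $\tau_g$ for every $g\in I(e)$. There are exactly $Z$ current anchors, namely those in $q^d$ slots for each $\ell$. Each demand is current for at least a fraction $q^{-(d+1)}$ of all $\tau$. So we can fix $\tau$ such that the set $W'$ of pairs in $W$ with a current demand satisfies
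$$|W'|\geq\gamma m'|H|\,q^{-(d+1)}.$$

Any two current items are simultaneous. By Claim 4, the submatrix formed by the blocks $(\rho(e),\chi(e'))$ with $e,e'$ current has all its blocks contained in $H$. Our schedule realises this submatrix, so Lemma~\ref{bottleneck}(ii) assigns a node to $\pi(e,\eta)$, and hence to the pair $(e,\eta)$, whenever $e$ is current.

Suppose that distinct pairs $(e,\eta)$ and $(e',\eta')$ receive the same node. Then $\eta=\eta'$, so $e\neq e'$, and the two routes meet. Switching between them shows that the blocks $(\rho(e),\chi(e'))$ and $(\rho(e'),\chi(e))$ are both non-empty. By Claim 4 and (b), some team contains $e$ and $e'$.

A team contains only one anchor, so the $Z|H|$ pairs $(e,\eta)$ with $e$ a current anchor receive distinct nodes. None of these nodes is assigned to a pair $(D,\eta)\in W'$, since the anchor would then be a supplier serving $D$ at $\eta$. Finally, a demand shares a team with at most $\Delta-1$ other demands, so no node is assigned to more than $\Delta$ pairs of $W'$. Using \eqref{size} and $|H|=q^{18}k$, we conclude that
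$$|V|\geq Z|H|+\frac{\gamma m'|H|}{\Delta q^{d+1}}\geq Z|H|+\frac{\gamma}{3\Delta}\,q^{d+11}k>N,$$
because $q>3\Delta/\gamma$.
\end{claimproof}

Claims 3 and 5 complete the proof of the theorem.
\end{proof}

\section{Sharp NP-Completeness of the Gossip Order Problems}\label{sec_order}

An instance of an order problem must consist of elements of the monoid, whatever the answer. We arrange this by doubling the number of nodes, and choose the second matrix so that the extra nodes cannot be used.

\begin{theorem}\label{orderthm}
There are polynomial time reductions from 3-SAT to each of GRP, GLP and GJP which take formulas with $m\geq2$ clauses to instances of rank at most $\sqrt m\cdot2^{O((\log m)^{2/3})}$.
\end{theorem}

\begin{proof}
Given $\varphi$, take $N$ and the $R\times T$ matrix $A$ from Theorem~\ref{widththm}. Let $V$ be the disjoint union of two sets $V_0$ and $E$ of size $N$, where $V_0$ strictly contains $R\cup T$. Choose distinct nodes $v'\in E$ for $v\in R\cup T$, and put
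$$X=A^V,\qquad Y=C[E]\ \Bigl(\prod_{v\in R\cup T}C[v,v']\Bigr)\ C[E].$$
Then $Y\in G_V$ by definition, and $X\in G_V$ by Lemma~\ref{pad}, since $w(A)\leq2N$.

Suppose that $\varphi$ is satisfiable. Let $W\in G_V$ be the product of a realisation of $A$ which uses only nodes of $V_0$. We check that
$$X=Y\,C[V_0\setminus R]\,W\,C[V\setminus T].$$
After the first two factors, the only node of $V_0$ which knows the secret of $r\in R$ is $r$ itself. The last factor does not affect $T$, so the $R\times T$ submatrix of the product is $A$. After $Y$ the nodes of $T$ know all secrets of $E$, so after the second factor every node of $V_0\setminus R$ knows all secrets of $V\setminus R$. These nodes include all of $T$ and some node outside $R\cup T$. The last conference call involves this node and all of $R$, so it leaves every node outside $T$ knowing everything. This proves the equation, and hence $X\OrdR Y$, which implies $X\OrdJ Y$.

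Conversely, suppose that $X=UYU'$ with $U,U'\in G_V$. Expand $U$, $U'$ and the displayed expression for $Y$ into calls, using calls within $E$ for each $C[E]$. This gives a realisation of $A$ on $V$. Suppose that some route from $r\in R$ to $c\in T$ visits $E$. It cannot enter or leave $E$ during either factor $C[E]$. Between these factors each node takes part in at most one call, so the route cannot both enter and leave $E$ there. Hence it is in $E$ either at some time no later than the start of $Y$, or at some time no earlier than the end of $Y$.

In the first case $Y$ carries the secret of $r$ to every node of $T$, so row $r$ of $A$ has no $0$. In the second case the node visited knows all secrets of $R$, so column $c$ has no $0$. Both are impossible. Thus no route from $R$ to $T$ visits $E$, and deleting all calls which involve $E$ leaves a realisation of $A$ on $V_0$. So $w(A)\leq N$, and $\varphi$ is satisfiable.

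We have shown that each of $X\OrdR Y$ and $X\OrdJ Y$ is equivalent to satisfiability of $\varphi$. For GLP we transpose $X$ and $Y$.
\end{proof}

\section{Sharp NP-Completeness of the Gossip Membership Problem}\label{sec_member}

We finish with the main theorem, and with the two senses in which it is sharp.

\begin{theorem}\label{mainthm}
Given a 3-SAT instance $\varphi$ with $m\geq2$ clauses, one can compute in polynomial time an $n\times n$ boolean matrix $X$, with
$$n\leq\sqrt m\cdot2^{O((\log m)^{2/3})},$$
such that $X\in G_n$ if and only if $\varphi$ is satisfiable. There are reductions to GTP and MGTP with the same bound on the rank.
\end{theorem}

\begin{proof}
Take $A$ and $N$ from Theorem~\ref{widththm}. Let $V$ be a set of $n=N$ nodes containing $R\cup T$, and put $X=A^V$. By Lemma~\ref{pad}, $X\in G_V$ if and only if $w(A)\leq N$, that is, if and only if $\varphi$ is satisfiable. Asking whether the identity matrix can be transformed into $X$ gives an equivalent instance of MGTP, and so of GTP.
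\end{proof}

\begin{corollary}
Let $\mathsf P$ be any of GMP, GRP, GLP, GJP, GTP and MGTP.
\begin{itemize}
\item[(i)] For each $0<\delta\leq1$, the problem $\mathsf P$ can be solved in time $2^{n^{2\delta+o(1)}}$ if and only if 3-SAT with $m$ clauses can be solved in time $2^{m^{\delta+o(1)}}$.
\item[(ii)] Suppose that $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, and let $0<\varepsilon<1/2$. Then no polynomial time reduction from 3-SAT to $\mathsf P$ produces instances of rank $O(m^{1/2-\varepsilon})$. Nor does any polynomial time reduction from $\mathsf P$ to any language produce instances of $O(n^{2-\varepsilon})$ bits.
\end{itemize}
\end{corollary}

\begin{proof}
Theorems~\ref{orderthm} and~\ref{mainthm} reduce 3-SAT to $\mathsf P$ with $n\leq m^{1/2+o(1)}$, and Proposition~\ref{converse} reduces $\mathsf P$ to 3-SAT with $m\leq n^{2+o(1)}$. This proves (i).

For (ii) we use a theorem of Dell and van Melkebeek \cite{DelMel}: unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no polynomial time reduction from 3-SAT with $v$ variables to any language has outputs of $O(v^{3-\varepsilon})$ bits. After repeated clauses are removed we have $m=O(v^3)$. A reduction of the first kind would therefore give outputs of $O(v^{3-6\varepsilon})$ bits. One of the second kind, applied after our reduction, would give outputs of $v^{3-3\varepsilon/2+o(1)}$ bits. Both contradict that theorem.
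\end{proof}

\end{document}
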